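\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Unimodality of Double Dimer Covers on Snake Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $m$-dimer covers of a snake graph form a distributive lattice, which Musiker, Ovenhouse, Schiffler and Zhang conjectured to be rank unimodal. For $m=1$ this is a theorem of O\u{g}uz and Ravichandran. We prove the conjecture for $m=2$, the case arising in super cluster algebras, for all but finitely many snake graphs. In contrast with $m=1$, the largest rank can lie at a linear distance from the middle one.

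The proof requires control of the rank generating function at $q=-1$. We show that this specialization is governed by Selmer's two-dimensional continued fraction algorithm, which thereby acquires a dimer model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Perfect matchings of snake graphs index the terms in the Laurent expansions of cluster variables from surfaces \cite{msw}, and they count the numerators of continued fractions \cite{cs}. The matchings form a distributive lattice, whose rank generating function is the numerator of a $q$-rational number of Morier-Genoud and Ovsienko \cite{mgo}. It was conjectured in \cite{mgo} that this polynomial is unimodal. After partial results in \cite{mss}, the conjecture was proved by O\u{g}uz and Ravichandran \cite{or}. Their proof uses the fact that the analogous polynomials for circular fences are palindromic, and it places the largest coefficient next to the middle degree.

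In decorated super Teichm\"uller theory, perfect matchings are replaced by double dimer covers \cite{moz}. This led Musiker, Ovenhouse, Schiffler and Zhang \cite{mosz} to study $m$-dimer covers for every $m$, and to conjecture that their rank generating function $U_{\calG;m}(q)$ is always unimodal. Two other problems from that paper were solved in \cite{bos,bosz}. For unimodality there is an obstacle, pointed out by Kang and Lei \cite{kl}: already for $m=2$, the circular polynomials need not be palindromic.

Our main result settles the conjecture for double dimer covers, up to a finite set of snake graphs.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that $U_{\calG;2}(q)$ is unimodal for every snake graph $\calG$ with at least $n_0$ tiles.
\end{theorem}

No assumption is made on the shape of $\calG$. The proof does not give a value for $n_0$, so it falls short of the full case $m=2$, and we do not treat $m\ge3$.

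If $\calG$ has $n$ tiles, then $U_{\calG;2}$ has degree $2n$. One might hope that the failure of symmetry is a bounded effect, so that the largest coefficient stays near degree $n$. This is not so.

\begin{theorem}\label{thm:drift}
There are a constant $\kappa\neq0$ and a sequence of snake graphs with $n\to\infty$ tiles for which every largest coefficient of $U_{\calG;2}(q)$ occurs in degree $(1+\kappa)n+o(n)$.
\end{theorem}

We therefore prove Theorem~\ref{thm:main} without locating the mode exactly. We show that the coefficients are monotone away from the mean and concave near it. This works unless $\calG$ is close to one or two long zigzags. In those cases concavity can fail, because of a parity oscillation of amplitude $U_{\calG;2}(-1)$. That number turns out to belong to a classical multidimensional continued fraction. Let
\[
C_1=\begin{pmatrix}1&1&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
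C_2=\begin{pmatrix}0&1&0\\1&0&0\\0&1&1\end{pmatrix}.
\]
Cassaigne's algorithm sends a non-negative vector $\mathbf v=(v_1,v_2,v_3)$ to $C_1^{-1}\mathbf v$ if $v_1\ge v_3$, and to $C_2^{-1}\mathbf v$ otherwise. It is conjugate to Selmer's algorithm \cite{cll}. In Section~\ref{sec:signed} we split $U_{\calG;2}(-1)$ into a vector $\mathbf s$ of three signed counts, according to the state of the last tile.

\begin{theorem}\label{thm:selmer}
Let $P$ be the fence of a snake graph with $n$ tiles. Put $w_i=1$ if the $i$-th step of $P$ goes down and $w_i=2$ if it goes up. Then
\[ \mathbf s(P)=C_{w_{n-1}}\cdots C_{w_1}(0,1,0)^\top. \]
The vectors obtained in this way are exactly the primitive vectors of $\mathbb Z_{\ge0}^3$ other than $(1,0,0)$ and $(0,0,1)$.
\end{theorem}

This is a two-dimensional counterpart of the theorem of \c{C}anak\c{c}{\i} and Schiffler \cite{cs}, with Selmer's algorithm in place of Euclid's. Its positivity lets us handle a long zigzag with arbitrary snake graphs attached to its ends, with no exceptions.

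\begin{theorem}\label{thm:long}
If $\calG$ has $n$ tiles, and at least $(2n+2)/3$ consecutive tiles form a zigzag, then $U_{\calG;2}(q)$ is unimodal.
\end{theorem}

Theorems~\ref{thm:selmer} and~\ref{thm:long} are proved in Sections~\ref{sec:signed} and~\ref{sec:long}. Section~\ref{sec:random} contains limit theorems for random double dimer covers, and in Section~\ref{sec:proof} we deduce Theorems~\ref{thm:main} and~\ref{thm:drift}. The general plan of proving eventual unimodality by Fourier analysis is classical; see for example \cite{odr}.

\section{Recollections}

\subsection{Double dimer covers and fences}
A \emph{double dimer cover} of a graph is a multiset of edges meeting each vertex twice. A \emph{fence} is a poset whose Hasse diagram is a path. A \emph{labeling} of a poset $P$ is an order-preserving map $x\colon P\to\{0,1,2\}$, and its \emph{rank} $|x|$ is the sum of its values. We put
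\[ U_P(q)=\sum_x q^{|x|}. \]
By \cite[Section 9]{moz} and \cite[Section 5]{mosz}, the tiles of a snake graph $\calG$ form a fence $P$ whose lattice of labelings is isomorphic to the lattice of double dimer covers of $\calG$. Thus $U_{\calG;2}=U_P$. (Our $P$ is opposite to the poset in \cite{mosz}, where the maps reverse order.) Consecutive tiles form a zigzag exactly when they form a chain in $P$. From now on we work with fences.

We write $f\co k$ for the coefficient of $q^k$ in $f$, and $[a]=1+q+\dots+q^{a-1}$. By \emph{duality} we mean reversing the order of $P$ and replacing $x$ by $2-x$. This reverses the coefficients of $U_P$. For a chain with $\ell$ elements, $U_P$ is the Gaussian binomial coefficient
\[ T_\ell=\binom{\ell+2}{2}_q,\qquad T_\ell\co j=\Big\lfloor \tfrac12\min(j,2\ell-j)\Big\rfloor+1\quad(0\le j\le2\ell). \]

\subsection{Hooks}
A \emph{valley} is an element with two upper covers, and a \emph{peak} is an element with two lower covers. A \emph{hook} is a non-empty fence without valleys. It consists of a top element and two legs, with $\ell_1,\ell_2\ge0$ elements. Its \emph{spine} is the top together with a longest leg. The \emph{hooks of $P$} are the components that remain when the valleys of $P$ are deleted.

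The $q$-Euler transformation \cite[Section 1.4]{gr} gives
\begin{equation}\label{eq:euler}
\sum_{j\ge0}\binom{a+j}{j}_q\binom{b+j}{j}_q z^j=\frac{\sum_{d\ge0} q^{d^2}\binom ad_q\binom bd_q z^d}{(1-z)(1-qz)\cdots(1-q^{a+b}z)}.
\end{equation}
Divide by $1-q^{a+b+1}z$ and take the coefficient of $z^2$. On the left we obtain $U_P$ for the dual of a hook, with the labelings sorted by the label of the minimum. After dualizing, a hook $K$ with $h=\ell_1+\ell_2+1$ elements satisfies
\begin{equation}\label{eq:hook}
U_K=T_h+q^2[\ell_1][\ell_2][h+1]+q^6\binom{\ell_1}2_q\binom{\ell_2}2_q.
\end{equation}
Products of palindromic unimodal polynomials with non-negative coefficients are again of this kind. So the three summands are palindromic and unimodal, with centers $h$, $h+\frac12$ and $h+1$.

\begin{lemma}\label{lem:two}
If deleting one edge from the Hasse diagram of a fence $P$ leaves two chains, then $U_P$ is unimodal.
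\end{lemma}
\begin{proof}
For hooks and their duals this follows from \eqref{eq:hook}. In the remaining case, the bottom of a chain with $a$ elements is covered by the top of a chain with $b$ elements. Removing the labelings which violate this relation gives $U_P=T_aT_b-q^a[a+b+1]$. Hence
\[ (1-q)U_P=(1-q)T_aT_b-q^a+q^{2a+b+1}. \]
By \eqref{eq:euler},
\[ T_aT_b=T_{a+b}+q[a][b][a+b+1]+q^4\binom a2_q\binom b2_q, \]
and all three terms are palindromic and unimodal with center $a+b$. The middle term shows that $(1-q)T_aT_b$ has positive coefficients in degrees $a$ and $b$. By symmetry it has a negative coefficient in degree $2a+b+1$. So the two corrections do not disturb the sign pattern.
\end{proof}

\begin{lemma}\label{lem:quarter}
If $P$ is a fence with $n$ elements and $k\le(n+1)/2$, then $U_P\co{k-1}\le U_P\co k$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the spines of the hooks of $P$. It is an up-set and a disjoint union of chains. Since there is one more hook than there are valleys, $|Z|\ge(n+1)/2$.

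The labelings of a chain split into symmetric chains according to the minimum of the number of $0$'s and the number of $2$'s. By \cite{btk}, the lattice of labelings of $Z$ also has a symmetric chain decomposition. Given a labeling of $P$ of rank $k-1<|Z|$, move its restriction to $Z$ one step up along its symmetric chain. The result is a labeling of $P$ because $Z$ is an up-set, and this map is injective.
\end{proof}

\subsection{Tools from probability}
We use the FKG inequality \cite{fkg} in the following form. If labelings are weighted by $e^{t|x|}$, then conditioning on a non-empty down-set of labelings does not increase the expectation of an increasing function. We also use that log-concave laws on $\mathbb R$, including point masses, are closed under convolution and weak limits.

The next theorem is due to Dobrushin. Both parts are proved in \cite{sv}.

\begin{theorem}\label{thm:dob}
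Let $(\xi_i)$ be a finite inhomogeneous Markov chain. Suppose that, at each step, the transition laws from any two states are at total variation distance at most $2/3$. Let $Y_i$ be a function of $\xi_i$.
\begin{enumerate}
\item[(a)] We have $|\Cov(Y_i,Y_j)|\le(2/3)^{|i-j|/2}(\Var Y_i\,\Var Y_j)^{1/2}$.
\item[(b)] Along a sequence of such chains with $\max_i\|Y_i\|_\infty^2=o(\sum_i\Var Y_i)$, the standardized sums $\sum_i Y_i$ converge to the standard normal law.
\end{enumerate}
\end{theorem}

\section{Signed Double Dimer Covers and Selmer's Algorithm}\label{sec:signed}

\begin{definition}
Let $P$ be a fence, read towards one of its end elements $p$. Let $s_i$ be the sum of $(-1)^{|x|}$ over the labelings with $x_p=i$. We define
\[ \mathbf s(P)=(\alpha,\beta,\gamma)=(s_0+s_1,\,-s_1,\,s_1+s_2),\qquad \chi(P)=\alpha+\beta+\gamma=U_P(-1). \]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:selmer}]
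A single element has $\mathbf s=(0,1,0)$. Attaching a new element above $p$ replaces $(s_0,s_1,s_2)$ by $(s_0,-s_0-s_1,s_0+s_1+s_2)$, and hence replaces $\mathbf s$ by $(\beta,\alpha,\beta+\gamma)=C_2\mathbf s$. Attaching it below $p$ gives $(s_0+s_1+s_2,-s_1-s_2,s_2)$, and hence $(\alpha+\beta,\gamma,\beta)=C_1\mathbf s$. This proves the formula. In particular $\mathbf s$ is primitive and non-negative, and $\chi\ge2$ when $n\ge2$.

Conversely, apply Cassaigne's algorithm to a primitive non-negative vector with at least two non-zero entries. Each step lowers the sum of the entries by $\min(v_1,v_3)$. If this minimum is zero, then it is positive at the next step. So we eventually reach a unit vector. The first one reached is $(0,1,0)$, because $C_1$ and $C_2$ send the other two unit vectors to unit vectors. Reading the steps backwards gives the required fence.
\end{proof}

\begin{example}
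The straight snake graph with four tiles has
\[ U_P=1+2q+4q^2+5q^3+7q^4+5q^5+4q^6+2q^7+q^8. \]
Here $\mathbf s=C_2C_1C_2(0,1,0)^\top=(1,1,1)^\top$, and indeed $U_P(-1)=3$.
\end{example}

\begin{example}\label{ex:chain}
Consider a chain with $b$ elements, and let $e=\lfloor b/2\rfloor$. At the top end, $\mathbf s=(0,1,e)$ if $b$ is odd and $\mathbf s=(1,0,e)$ if $b$ is even. At the bottom end these vectors are reversed. So $\chi=e+1$. For an \emph{even chain}, meaning that $b$ is even, we have $\beta=0$ and $\gamma\le\chi-1$ at both ends.
\end{example}

\begin{lemma}\label{lem:glue}
Suppose that deleting a valley from a fence $Q$ leaves fences $Q'$ and $K$. Let $(\alpha,\beta,\gamma)$ and $(\alpha_K,\beta_K,\gamma_K)$ be their vectors at the ends next to the valley. Then
\begin{align*}
\chi(Q)&=\chi(Q')\chi(K)+\beta(\beta_K+\gamma_K)+\gamma\beta_K\\
&\le\chi(Q')\chi(K)+(\beta+\gamma)(\beta_K+\gamma_K).
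\end{align*}
\end{lemma}
\begin{proof}
The labels $0,1,2$ at the valley contribute $\chi(Q')\chi(K)$, $-\gamma\gamma_K$ and $(\beta+\gamma)(\beta_K+\gamma_K)$. All entries are non-negative by Theorem~\ref{thm:selmer}.
\end{proof}

\begin{lemma}\label{lem:hookchi}
Let $K$ be a hook with $h$ elements. Then $U_K\co h\ge\chi(K)$. Moreover $U_K\co{h\pm1}\ge\chi(K)$, unless $K$ is an even chain, in which case $U_K\co{h\pm1}=U_K\co{h\pm2}=\chi(K)-1$.
\end{lemma}
\begin{proof}
For chains this follows from the formula for $T_h$. In general, the middle term of \eqref{eq:hook} vanishes at $q=-1$ because its center is not an integer. So \eqref{eq:hook} gives
\begin{equation}\label{eq:hookchi}
\begin{aligned}
\chi(K)&=\lfloor h/2\rfloor+1+\lfloor\ell_1/2\rfloor\lfloor\ell_2/2\rfloor,\\
U_K\co j&\ge\lceil h/2\rceil+\ell_1\ell_2\qquad\text{for }|j-h|\le1.
\end{aligned}
\end{equation}
This proves the claim when $\ell_1,\ell_2\ge1$.
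\end{proof}

\section{Snake Graphs with a Long Zigzag}\label{sec:long}

\subsection{Expanding along a chain}
Let $S$ be a maximal chain of a fence $P$, with $a\ge2$ elements. Its complement consists of two fences, either of which may be empty. One of them, $F$, has an end covering the bottom of $S$. The other, $G$, has an end covered by the top of $S$.

We also write $F$ and $G$ for $U_F$ and $U_G$. Let $F_i$ count the labelings of $F$ in which the attached end has label at least $i$. Let $G_i$ count the labelings of $G$ in which it has label at most $i$. For an empty side all these polynomials are $1$. Sorting by the labels at the two ends of $S$ gives
\begin{align*}
U_P={}&q^2T_{a-2}FG+q[a-1]FG_1+q^{a+1}[a-1]F_1G\\
&+FG_0+q^aF_1G_1+q^{2a}F_2G.
\end{align*}
Therefore
\begin{equation}\label{eq:diff}
\begin{aligned}
(1-q)U_P={}&W\,FG+(q-q^a)FG_1+(q^{a+1}-q^{2a})F_1G\\
&+(1-q)\big(FG_0+q^aF_1G_1+q^{2a}F_2G\big),
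\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:W}
W=(1-q)q^2T_{a-2}=\frac{q^2+q^{2a+1}}{1-q^2}-\frac{q^{a+1}}{1-q}
=\sum_{\substack{2\le i\le a\\ i\text{ even}}}q^i-\sum_{\substack{a<i<2a\\ i\text{ odd}}}q^i.
\end{equation}
The terms with a factor $q^a$ combine into a product. Put $\widehat F=F-(1-q)F_1$ and $\widehat G=qG+(1-q)G_1$. Expanding $\widehat F\widehat G$ shows that
\begin{equation}\label{eq:middle}
(1-q)U_P\equiv\frac{q^2FG}{1-q^2}+FG_0+qF(G_1-G_0)-\frac{q^a\,\widehat F\widehat G}{1-q}\pmod{q^{2a}}.
\end{equation}
The first term on the right oscillates with parity. To prove unimodality, we will show that $\widehat F\widehat G$ is large enough near its median to overcome this oscillation.

\subsection{Marked fences}
\begin{definition}
A \emph{marked fence} is a non-empty fence $Q$, together with an end element $p$ and a threshold $d\in\{1,2\}$. The \emph{marked rank} of a labeling $x$ is $|x|+1$ if $x_p\ge d$, and $|x|$ otherwise. We write $\widehat Q$ for its generating function.
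\end{definition}

For non-empty sides, $\widehat F$ and $\widehat G$ above are of this form, with $d=1$ and $d=2$ respectively. Duality exchanges the two thresholds and sends the marked rank $j$ to $2|Q|+1-j$.

\begin{lemma}\label{lem:mchain}
Let $Q$ be a marked chain with $b$ elements, and let $e=\lfloor b/2\rfloor$.
\begin{enumerate}
\item[(a)] We have $\widehat Q\co j\ge e$ for $j=b,b+1$. If $b\ge3$, this holds for $b-1\le j\le b+2$.
\item[(b)] Any three consecutive coefficients with degrees in $[b-1,b+2]$ have sum at least $\max(2,b+e)$.
\item[(c)] Any three consecutive coefficients with degrees in $[b-2,b+3]$ have sum at least $e+1$.
\item[(d)] If $b\le2$, at most one coefficient with degree in $[0,2b+1]$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality we may assume that the bottom is marked. Then $\widehat Q=T_b-q^{db}+q^{2b+1}$. If $b\ge3$, the coefficients in degrees $b-2,\dots,b+2$ are at least $e,\,b-e,\,e,\,b-e,\,e$. For $b=1$ the coefficient sequences are $(1,0,1,1)$ and $(1,1,0,1)$. For $b=2$ they are $(1,1,1,1,1,1)$ and $(1,1,2,1,0,1)$. All four statements can be read off.
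\end{proof}

\begin{prop}\label{prop:plateau}
Let $Q$ be a marked fence which is not a chain, with $N$ elements, $v$ valleys and $u$ peaks. Then $\widehat Q\co j\ge\chi(Q)$ for $N-v\le j\le N+u+1$.
\end{prop}
\begin{proof}
We induct on $N$. By duality we may assume $j\le N$.

Suppose first that $v=0$, so that $j=N$. Then $Q$ is a hook with $\ell_1,\ell_2\ge1$, and we may assume that $p$ is the bottom of the first leg. Apply \eqref{eq:hookchi} to $Q\setminus\{p\}$. It gives at least $\lfloor N/2\rfloor+(\ell_1-1)\ell_2$ labelings of $Q$ of rank $N$ with $x_p=0$. This number is at least $\chi(Q)$ if $\ell_1\ge2$, and equals $\chi(Q)-1$ if $\ell_1=1$. There is always a further labeling of marked rank $N$ with $x_p=1$. For $d=2$ take all labels equal to $1$, and for $d=1$ change the label at the other end to $0$.

Now let $v\ge1$, and delete the valley farthest from $p$. This leaves a marked fence $Q'$ with $b$ elements and $v-1$ valleys, and a hook $K$ with $h$ elements. Thus $N=b+h+1$. Giving the deleted valley the label $0$ shows that
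\[ \widehat Q\co j\ge\sum_i\widehat Q'\co{j-i}\,U_K\co i. \]
We use the notation of Lemma~\ref{lem:glue}, and write $\chi'=\chi(Q')$ and $\chi_K=\chi(K)$.

\emph{Case 1: $Q'$ is not a chain.} Keep the terms $i=h-1,h$ if $j<N$, and the terms $i=h,h+1$ if $j=N$. In either case $b-(v-1)\le j-i\le b+1$, so induction applies. By Lemma~\ref{lem:hookchi}, the two terms add up to at least $2\chi'\chi_K$, or at least $\chi'(2\chi_K-1)$ if $K$ is an even chain. By Example~\ref{ex:chain} and Lemma~\ref{lem:glue}, this is at least $\chi'(\chi_K+\beta_K+\gamma_K)\ge\chi(Q)$.

\emph{Case 2: $Q'$ is a chain.} Then $j-h\in\{b,b+1\}$ and $\chi'=e+1$, where $e=\lfloor b/2\rfloor$. Let $Z$ be the sum of $\widehat Q'\co{j-i}$ over $i=h-1,h,h+1$. By Lemma~\ref{lem:mchain}(b), we have $Z\ge2\chi'$ unless $b=2$. If $b=2$, then $Z\ge3$ and $\beta+\gamma=1$. So $Z\ge\chi'+\beta+\gamma$ in all cases. If $K$ is not an even chain, it follows that
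\[ \widehat Q\co j\ge Z\chi_K\ge(\chi'+\beta+\gamma)\chi_K\ge\chi(Q). \]

Finally let $K$ be an even chain, and put $g=\chi_K-1\ge1$. Then $\beta_K=0$ and $\gamma_K\le g$, so $\chi(Q)\le(\chi'+\beta)g+e+1$. If $b\ge2$, then $Z-\chi'-\beta\ge b-1-\beta\ge1$, and Lemma~\ref{lem:mchain}(a) gives $\widehat Q\co j\ge Zg+e\ge\chi(Q)$. If $b=1$, the three monomials of $\widehat Q'$ pair with coefficients $U_K\co i$ for which $|i-h|\le2$. Hence $\widehat Q\co j\ge3g\ge2g+1\ge\chi(Q)$.
\end{proof}

\begin{prop}\label{prop:median}
Let $F$ and $G$ be marked fences. We also allow $G$ to be empty, with $\widehat G=1$, provided that $F$ is not a chain. Put $f=\widehat F\widehat G$, $M=f(1)$ and $\chi=U_F(-1)U_G(-1)$. Let
\[ L_j=\sum_{i<j}f\co i,\qquad R_j=\sum_{i>j}f\co i. \]
Then $\min(L_j,R_j)\le(M-\chi)/2$ for every $j$.
\end{prop}
\begin{proof}
Let $F\sqcup G$ have $N$ elements, $v$ valleys, $u$ peaks and $r\in\{1,2\}$ components. Put $j_1=N-v$ and $j_2=N+u+r$. We first show that
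\begin{equation}\label{eq:plateau}
f\co j\ge\chi-1\qquad\text{for }j_1\le j\le j_2.
\end{equation}
If no component is a chain, this follows from Proposition~\ref{prop:plateau}.

Suppose that exactly one of two components is a chain, say $G$, with $b$ elements. Since $u+v\ge1$, we can write $j=j'+i$ with $|F|-v\le j'\le|F|+u-1$ and $b\le i\le b+3$. Consider the terms $\widehat F\co{j'+l}\,\widehat G\co{i-l}$ for $l=0,1,2$. By Proposition~\ref{prop:plateau} and Lemma~\ref{lem:mchain}(c), they add up to at least $\chi$.

Suppose that both components are chains, with $b\le b'$ elements. Put $e=\lfloor b/2\rfloor$ and $e'=\lfloor b'/2\rfloor$. Here $N\le j\le N+2$. If $b'\ge3$, parts (a) and (b) of Lemma~\ref{lem:mchain} give
\[ f\co j\ge(b+e)e'\ge(e+1)(e'+1)-1=\chi-1. \]
If $b'=2$, then $f\co j$ is a sum of at least $b+3$ products, of which at most two vanish by part (d). So $f\co j\ge b+1\ge\chi-1$. If $b'=1$, then $\chi=1$. This proves \eqref{eq:plateau}.

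Next we show that $L_{j_1}\le R_{j_1}$. For a uniformly random labeling of $F\sqcup G$, the FKG inequality gives
\[ \frac{R_{j_1}-L_{j_1}}M\ge\EE\sgn(|x|-j_1)\ge\EE\big[\sgn(|x|-j_1)\ \big|\ \text{all valleys have label }0\big]. \]
Under this condition, the generating function of $|x|$ is the product of \eqref{eq:hook} over the hooks. It is therefore a sum of non-negative palindromic polynomials with centers at least $N-v=j_1$. So the last expectation is non-negative. Dually, $L_{j_2}\ge R_{j_2}$.

For $j<j_1$ we now have $R_j-L_j\ge f\co{j_1}\ge\chi-1$. Similarly $L_j-R_j\ge\chi-1$ for $j>j_2$. Together with \eqref{eq:plateau}, this shows that for every $j$,
\[ M-2\min(L_j,R_j)=f\co j+|L_j-R_j|\ge\chi-1. \]
Since $M\equiv\chi\pmod2$, the left side is at least $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $S$ be a longest chain, with $a$ elements, and let $N=n-a$. The hypothesis says that $a\ge2N+2$. If $P$ is a chain there is nothing to prove. By duality and Lemma~\ref{lem:two}, we may assume that the two sides satisfy the hypothesis of Proposition~\ref{prop:median}.

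Put $D(k)=U_P\co k-U_P\co{k-1}$. By \eqref{eq:middle}, we have $D(k)\ge0$ for $k<a$. Dually $D(k)\le0$ for $k>a+2N+1$, and in particular for $k\ge2a$. For $a\le k<2a$, equation \eqref{eq:middle} reads
\[ D(k)=\frac{M+(-1)^k\chi}2-\sum_{i\le k-a}f\co i. \]
Suppose that $D(k)<0<D(k')$ for some $k<k'$. Then $a\le k<k'<2a$. With $j=k-a+1$, we get $L_j>(M-\chi)/2$ and $M-R_j<(M+\chi)/2$. This contradicts Proposition~\ref{prop:median}.
\end{proof}

\begin{example}
Let $G$ be empty, and let $F$ be a two-element chain attached at its bottom. Then $f=[6]$, $M=6$ and $\chi=2$. For large $a$, the differences $D(a),\dots,D(a+5)$ are $3,0,1,-2,-1,-4$ if $a$ is even, and $1,2,-1,0,-3,-2$ if $a$ is odd. So $U_P$ is unimodal with nothing to spare, and it is not concave near its mode.
\end{example}

\section{Random Double Dimer Covers}\label{sec:random}

In this section $P$ is a disjoint union of fences. For $t\le0$, let $\PP_t$ be the law on labelings which is proportional to $e^{t|x|}$, and let $X=|x|$. We omit $t$ when it is zero. List the hooks $H_1,H_2,\dots$ in order along the components of $P$, and put
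\[ \tilde h_i=\min\big(|H_i|,\,1+1/|t|\big),\qquad \Sigma_t^2=\Sigma_t(P)^2=\sum_i\tilde h_i^2. \]
Up to absolute constant factors, $\Sigma_0^2$ is the number of pairs $y\le y'$ in $P$.

For an integer-valued random variable $Y$, let $\delta(Y)$ be the total variation distance between $Y$ and $Y+1$. The letters $c$ and $C$ denote positive constants. Limits are taken along sequences of pairs $(P,t)$.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item[(a)] We have $\EE_tX\le C\Sigma_t^2$ and $\Var_tX\le C\Sigma_t^2$. The sum of the labels on any chain has mean at most $C(1+1/|t|)$.
\item[(b)] If $\Sigma_t=O(s)$ and $\max_i\tilde h_i=o(s)$, then every subsequential limit of $(X-\EE_tX)/s$ is a centered normal law, possibly degenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_i$ record the labels on $H_i$ and on the valley preceding it, if there is one. Given all other labels, a valley has label $0$ with probability at least $1/3$. When it does, its two sides are independent. So $(\xi_i)$ is a Markov chain as in Theorem~\ref{thm:dob}. Let $Y_i$ be the sum of the labels in $\xi_i$, so that $X=\sum Y_i$.

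A maximal chain with its top removed is a down-set of $P$, so the other labels impose only upper bounds on it. Let $t<0$. By the FKG inequality, the sum of its labels is stochastically dominated by the rank of a labeling of an arbitrarily long chain. In the limit this rank is $g_1+2g_2$, where $g_1,g_2$ are independent geometric variables with ratios $e^t,e^{2t}$. The elements recorded by $\xi_i$ lie on at most two maximal chains, and also $Y_i\le2|H_i|+2$. Hence $\EE_tY_i^4\le C\tilde h_i^4$. Part (a) now follows from Theorem~\ref{thm:dob}(a).

For (b), choose $\varepsilon\to0$ with $\max\tilde h_i=o(\varepsilon s)$. Then
\[ \sum_i\EE_t[Y_i^2;\,Y_i>\varepsilon s]\le C(\varepsilon s)^{-2}\sum_i\tilde h_i^4=o(s^2). \]
By Theorem~\ref{thm:dob}(a), truncating the $Y_i$ at $\varepsilon s$ changes $X-\EE_tX$ by $o(s)$ in $L^2$. If the truncated variances add up to $o(s^2)$, the limit is degenerate. Otherwise Theorem~\ref{thm:dob}(b) applies along a subsequence.
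\end{proof}

Let $\overline H_i$ be $H_i$ together with its adjacent valleys.

\begin{lemma}\label{lem:onehook}
Let $-3\le t\le0$, and condition on the labels outside $\overline H_i$. Let $Y$ be the sum of the labels on $\overline H_i$, and let $\psi$ be its characteristic function. Then $\delta(Y)\le\min(1-c,\,C/\tilde h_i)$, and for $|\theta|\le\pi$,
\[ |\psi(\theta)|\le\frac{C}{\tilde h_i|\theta|},\qquad|\psi(\theta)|\le\exp\big(-c\min(1,\tilde h_i^2\theta^2)\big). \]
\end{lemma}
\begin{proof}
Let $K$ be the spine of $H_i$, and let $Z$ be the event that some label on $K$ is $0$. Changing the highest such $0$ to a $1$ is an injection on $Z$, and it multiplies weights by $e^t$. Therefore
\[ 1-\delta(Y)=\sum_y\min\big(\PP_t(Y=y),\PP_t(Y=y+1)\big)\ge e^t\,\PP_t(Z). \]
Setting the bottom of $K$ and the valleys below it to $0$ changes at most three labels and does not decrease the weight. So $\PP_t(Z)\ge1/27$.

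Next take a labeling outside $Z$ and an integer $1\le j<|K|$. Lower each of the $j$ lowest labels on $K$ by one, and give the label $0$ to the valley below the bottom of $K$, if there is one. This does not decrease the weight. In the new labeling, $j$ is either the number of $0$'s on $K$ or the number of labels less than $2$ on $K$. So each labeling arises at most six times, and $(|K|-1)\,\PP_t(Z^c)\le6$. Since $\delta(Y)\le|t|+\PP_t(Z^c)$, both bounds on $\delta(Y)$ follow.

The first bound on $\psi$ follows from $|1-e^{i\theta}|\,|\psi(\theta)|\le2\delta(Y)$. Next, the law of $Y$ is a mixture in which a component of weight $1-\delta(Y)$ has a fair coin as a convolution factor. Hence $|\psi(\theta)|\le1-c\theta^2$, which gives the second bound when $\tilde h_i$ is bounded. When $\tilde h_i$ is large, the first bound gives $|\psi(\theta)|\le1/2$ for $2C/\tilde h_i\le|\theta|\le\pi$. Smaller $\theta$ are handled by iterating the standard inequality $1-|\psi(2\theta)|^2\le4(1-|\psi(\theta)|^2)$.
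\end{proof}

Let $\nabla$ be the backward difference in $k$, and let $\varphi$ be the standard normal density.

\begin{prop}\label{prop:llt}
Let $-3\le t\le0$.
\begin{enumerate}
\item[(a)] If $\Sigma_t\to\infty$, then $\delta(X)\to0$.
\item[(b)] Suppose that $\max_i\tilde h_i=o(\Sigma_t)$. Then $\sigma^2=\Var_tX$ has order $\Sigma_t^2$. For $0\le j\le3$ we have, uniformly in $k$,
\[ \sigma^{j+1}\,\nabla^j\PP_t(X=k)=\varphi^{(j)}\Big(\frac{k-\EE_tX}\sigma\Big)+o(1). \]
Moreover $\nabla^j\PP_t(X=k,\,\mathcal E)=O(\Sigma_t^{-j-1})$ for every event $\mathcal E$ which depends on at most two labels.
\end{enumerate}
\end{prop}
\begin{proof}
Select a set of hooks whose indices have the same parity, and condition on the labels outside the corresponding sets $\overline H_i$. The labelings of these sets are then independent, and Lemma~\ref{lem:onehook} applies to each.

For (a), we may pass to a subsequence. If some $\tilde h_i\to\infty$, that hook alone gives $\delta(X)\to0$. Otherwise the number of hooks tends to infinity. Each selected hook contributes a fair coin with probability at least $c$, and $\delta$ tends to zero for a sum of many fair coins.

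For (b), select the parity class which carries at least half of $\Sigma_t^2$, omitting those hooks for which $\overline H_i$ contains a label involved in $\mathcal E$. Let $|\theta|\le\pi$ and $\tau=\Sigma_t|\theta|\ge1$. If ten selected hooks satisfy $\tilde h_i|\theta|\ge\sqrt\tau$, the conditional characteristic function of $X$ is $O(\tau^{-5})$.

Otherwise discard the at most nine hooks which do. The remaining ones still carry at least a quarter of $\Sigma_t^2$, and they satisfy $\min(1,\tilde h_i^2\theta^2)\ge\tilde h_i^2\theta^2/\tau$. So the conditional characteristic function is at most $e^{-c\tau/4}$ in absolute value. In both cases
\[ \big|\EE_t[e^{i\theta X};\,\mathcal E]\big|\le C(1+\Sigma_t|\theta|)^{-5}. \]
Fourier inversion gives the last assertion. In particular all point probabilities are $O(1/\Sigma_t)$, so $\sigma\ge c\Sigma_t$. The asymptotic formula follows from Fourier inversion, Lemma~\ref{lem:moments} and dominated convergence.
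\end{proof}

Call a maximal chain $S$ with $a\ge2$ elements \emph{open} if its bottom has label $0$ and its top has label $2$. Given this event, the restriction of the labeling to $P\setminus S$ is independent of the labels on $S$, and it has the law $\PP_t$ of the poset $P\setminus S$. We have
\begin{equation}\label{eq:open}
\PP(S\text{ is open})\ge1-\frac4{a-1},\qquad\PP_t(S\text{ is open})\ge c\quad(-3\le t\le0).
\end{equation}
Indeed, the lowering argument in Lemma~\ref{lem:onehook} shows that $S$ has no label $0$ with probability at most $2/(a-1)$. For $t=0$ the same holds for the label $2$, by duality. The second bound follows by resetting the two end labels.

\begin{prop}\label{prop:weak}
Let $t=0$, $s\to\infty$ and $\Sigma_0=O(s)$. Along a subsequence, $(X-\EE X)/s$ converges to a symmetric log-concave law with non-negative characteristic function. This law is non-degenerate if $\Sigma_0\ge cs$.
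\end{prop}
\begin{proof}
Remove a longest chain $S_1$, then a longest chain $S_2$ of what remains, and so on. We have $\sum|S_i|^2=O(s^2)$. Pass to a subsequence on which $|S_i|/s\to\lambda_i$ for every $i$, so that $\sum\lambda_i^2<\infty$.

If $\lambda_i>0$, then by \eqref{eq:open} the chains $S_1,\dots,S_i$ are successively open with probability tending to $1$. Given this, their label sums are independent. By the formula for $T_\ell$, after centering and division by $s$ they converge to symmetric triangular laws.

Let $r$ be the number of non-zero $\lambda_i$ if this is finite, and otherwise let $r\to\infty$ sufficiently slowly. After $S_1,\dots,S_r$ are removed, all chains have size $o(s)$, so Lemma~\ref{lem:moments}(b) applies to the rest. Thus, along a subsequence and after a suitable centering, $X/s$ converges to a convolution of symmetric triangular laws and a centered normal law. Since $\Var X=O(s^2)$, we may center at $\EE X$. Such a convolution has the stated properties. When $\Sigma_0\ge cs$ it is non-degenerate, either because $\lambda_1>0$ or by Proposition~\ref{prop:llt}(b).
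\end{proof}

We will use the following consequence. Put $\tau_B(y)=\frac12\max(B-|y|,0)$ for $0<B<\infty$, and let $\nu$ be a limit law as in Proposition~\ref{prop:weak}. Then $\tau_B*\nu$ is even and log-concave, and its Fourier transform is non-negative and integrable. Hence
\begin{equation}\label{eq:strict}
(\tau_B*\nu)(y)<(\tau_B*\nu)(0)\qquad\text{for all }y\ne0.
\end{equation}

\section{Unimodality and the Position of the Mode}\label{sec:proof}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of fences $P$, with $n\to\infty$ elements, for which $U_P$ is not unimodal. We pass to subsequences freely.

Let $S$ be a longest chain of $P$, with $a$ elements. Put $P'=P\setminus S$ and $N=n-a$. By Theorem~\ref{thm:long} we have $a<2N+2$, so $N\to\infty$. Let $X'$ be the rank of a random labeling of $P'$, and put
\[ f=U_{P'},\qquad M=f(1),\qquad s=\Sigma_0(P'),\qquad D(k)=U_P\co k-U_P\co{k-1}. \]
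Then $s\to\infty$, and $\Sigma_0(P)^2$ has order $s^2+a^2$. We may assume that $a/s\to A\in[0,\infty]$. Define
\[ \mu=\EE X\quad\text{if }A=0,\qquad\qquad\mu=a+\EE X'\quad\text{if }A>0. \]

\subsection{Away from the mean}
\begin{prop}\label{prop:outside}
Fix $\varepsilon>0$. For large $n$, we have $D(k)\ge0$ whenever $k\le\mu-\varepsilon s$.
\end{prop}
\begin{proof}
Suppose that $D(k)<0$ along a sequence of such $k$. By Lemma~\ref{lem:quarter}, $k>n/2$. Choose $t\le0$ with $\EE_tX=\min(k,\EE X)$.

The partition function is at least $1$, and the entropy of $\PP_t$ is at most $n\log3$. Hence
\begin{equation}\label{eq:entropy}
|t|\,\EE_tX\le n\log3,
\end{equation}
and so $t\ge-3$. Write $\Sigma_t=\Sigma_t(P)$. There are three cases.

\medskip
\emph{Case 1: $|t|\Sigma_t\to\infty$.} Here $\EE_tX=k$ and $\tilde h_i\le4/|t|=o(\Sigma_t)$. By Proposition~\ref{prop:llt}(b),
\[ \frac{U_P\co{k-1}}{U_P\co k}=e^t\,\frac{\PP_t(X=k-1)}{\PP_t(X=k)}=e^t\big(1+O(1/\Sigma_t)\big)<1, \]
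a contradiction.

\medskip
\emph{Case 2: $|t|\Sigma_t=O(1)$ and $|t|a\to\infty$.} Again $\EE_tX=k$, and now $\Sigma_t=o(a)$. All but a bounded number of the hooks of $P'$ are hooks of $P$, and the others have $\tilde h_i\le4/|t|$. So $\Sigma_t(P')=o(a)$ as well. Conditioning on $S$ being open, and using \eqref{eq:open} and Lemma~\ref{lem:moments}(a), we find that $\EE_tX'=k+o(a)$.

Therefore there is $t'<t$ with $\EE_{t'}X'=k-a/2>N/2$. By \eqref{eq:entropy} for $P'$, we have $t'\ge-3$. Also $\Sigma_{t'}(P')\le\Sigma_t(P')=o(a)$, while $\Sigma_{t'}(P')\to\infty$ by Lemma~\ref{lem:moments}(a).

Let $J$ be the set of integers $j\equiv k\pmod2$ with $k-a<j\le k-2$. Chebyshev's inequality and Proposition~\ref{prop:llt}(a) give
\[ \PP_{t'}(X'\in J)\to\tfrac12,\qquad\PP_{t'}(X'\le k-a)\to0. \]
Now $f\co j$ is proportional to $e^{|t'|j}\,\PP_{t'}(X'=j)$, and the exponential factor increases with $j$. Hence $\sum_{j\le k-a}f\co j=o\big(\sum_{j\in J}f\co j\big)$. On the other hand, \eqref{eq:diff} and \eqref{eq:W} show that
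\[ D(k)\ge\sum_{j\in J}f\co j-5\sum_{j\le k-a}f\co j, \]
since the term $-qFG_0$ is absorbed by $qFG_1$. So $D(k)>0$, a contradiction.

\medskip
\emph{Case 3: $|t|\Sigma_t$ and $|t|a$ are both bounded.} Then $\tilde h_i\ge c|H_i|$, so $|t|\Sigma_0$ is bounded. By Proposition~\ref{prop:weak}, we may assume that $(X-\EE X)/\Sigma_0$ has a non-degenerate limit law under $\PP$. Lemma~\ref{lem:moments}(a) bounds the second derivative of the cumulant generating function, so
\[ \EE\, e^{u(X-\EE X)}\le e^{Cu^2\Sigma_0^2}\qquad\text{for all }u\le0. \]
By uniform integrability, $(\EE_tX-\EE X)/\Sigma_0$ converges to the mean of an exponential tilt of the limit law. That mean exceeds the infimum of the support. Since $k\ge\EE_tX$, we conclude that $\PP(X\le k)\ge c$.

If $A=0$, then $(k-\mu)/\sigma$ stays in a compact subset of $(-\infty,0)$, where $\sigma^2=\Var X$. So $D(k)>0$ by Proposition~\ref{prop:llt}(b).

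Let $A>0$. Then $\PP(X'\le k)\ge c/2$ by \eqref{eq:open}. Since $\delta(X')\to0$, equations \eqref{eq:diff} and \eqref{eq:W} give
\begin{equation}\label{eq:first}
\frac{D(k)}M=\tfrac12\,\PP(k-a<X'\le k)-\tfrac12\,\PP(k-2a<X'\le k-a)+o(1).
\end{equation}
Let $\nu$ be the limit law of $(X'-\EE X')/s$, and let $y=\lim(k-\mu)/s\in[-\infty,0)$.
\begin{itemize}
\item If $y=-\infty$, the second probability tends to $0$, and the first is at least $c/2-o(1)$.
\item If $y$ is finite and $A=\infty$, then \eqref{eq:first} tends to $\frac12\nu([y,-y])>0$.
\item If $y$ and $A$ are finite, then \eqref{eq:first} tends to $g'(y)$, where $g=\tau_A*\nu$. The support of $\nu$ is an interval containing $0$ and a point less than $y+A$, so $g(y)>0$. Since $g$ is log-concave and $g(y)<g(0)$ by \eqref{eq:strict}, we get $g'(y)>0$.
\end{itemize}
In every case $D(k)>0$ for large $n$, a contradiction.
\end{proof}

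\subsection{Near the mean}
\begin{prop}\label{prop:inside}
If $k=\mu+o(s)$, then $\nabla D(k)<0$ for large $n$.
\end{prop}
\begin{proof}
If $A=0$, this follows from Proposition~\ref{prop:llt}(b), because $\varphi''(0)<0$. So let $A>0$. By \eqref{eq:W},
\begin{equation}\label{eq:W2}
(1-q)W=\frac{q^2+q^{2a+1}}{1+q}-q^{a+1}=\sum_{i=2}^{2a}(-q)^i-q^{a+1}.
\end{equation}
Let $S'$ be a longest chain of $P'$, with $b\le a$ elements. We may assume that $b/s\to B\in[0,\infty)$.

\medskip
\emph{Case 1: $B=0$.} Proposition~\ref{prop:llt}(b) applies to $P'$. Multiply \eqref{eq:diff} by $1-q$. Then every term other than $(1-q)Wf$ has coefficients $O(M/s^2)$. Moreover $(1-q)^3f$ has $O(N)=O(s^2)$ coefficients, each of size $O(M/s^4)$. So the identity
\[ \frac1{1+q}=\frac12+\frac{1-q}4+\frac{(1-q)^2}8+\frac{(1-q)^3}{8(1+q)} \]
shows that the coefficients of the power series $f/(1+q)$ differ from those of $f/2$ by $O(M/s^2)$. With $\sigma^2=\Var X'$, we obtain
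\begin{align*}
\nabla D(k)&=\tfrac12f\co{k-2}-f\co{k-a-1}+\tfrac12f\co{k-2a-1}+O(M/s^2)\\
&=\frac M\sigma\big(\varphi(a/\sigma)-\varphi(0)+o(1)\big).
\end{align*}
This is negative, since $a/\sigma$ is bounded away from $0$.

\medskip
\emph{Case 2: $B>0$.} Put $P''=P'\setminus S'$. It is non-empty by Lemma~\ref{lem:two}. Let $X''$ be the rank of a random labeling of $P''$, and let $M''=U_{P''}(1)$.

Sort the labelings of $P$ by their restrictions to $P''$ and to the four ends of $S$ and $S'$. There are $O(M'')$ classes. The generating function of a class is a monomial, times one of $T_{a-2},[a-1],1$, times one of $T_{b-2},[b-1],1$. Now $(1-q)T_\ell$ has bounded coefficients, while $(1-q)[\ell]$ has only two terms. So unless both chains are open, the product with $(1-q)^2$ has bounded coefficients. Hence, coefficientwise,
\begin{equation}\label{eq:second}
(1-q)^2U_P=V\,U_{P''}+O(M''),\qquad\text{where }V=(1-q)W\cdot q^2T_{b-2}.
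\end{equation}

For $0\le j\le2b$, the coefficient of $q^j$ in $q^2T_{b-2}$ is $\tau_b(j-b)-\frac14+\frac14(-1)^j$. An alternating sum of an odd number of consecutive values of $\tau_b$ equals the average of the two end values, up to $O(1)$. So by \eqref{eq:W2}, with $z=j-a-b$,
\[ V\co j=\tfrac12\tau_b(z+a)-\tau_b(z)+\tfrac12\tau_b(z-a)+(-1)^jw(j)+O(1), \]
where
\[ w(j)=\tfrac14\,\#\{i:\ 2\le i\le2a,\ 0\le j-i\le2b\}. \]
Note that $0\le w\le b/2+1/4$, and that $w$ changes by at most $1/4$ at each step.

Substitute $j=k-X''$ and take expectations. Summation by parts bounds the contribution of $w$ by $\delta(X'')\,b/2+O(1)$. By \eqref{eq:open} and Lemma~\ref{lem:moments}(a), we have $\EE X'=b+\EE X''+o(s)$. So $z/s$ converges in law to the symmetric limit $\nu''$ of $(X''-\EE X'')/s$. Put $g=\tau_B*\nu''$ and $g(\infty)=0$. Then \eqref{eq:second} gives
\[ \frac{\nabla D(k)}{sM''}\le g(A)-g(0)+\frac B2\,\delta(X'')+o(1). \]
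If $|P''|\to\infty$, then $\delta(X'')\to0$, and the right side is eventually negative by \eqref{eq:strict}. Otherwise we may assume that $P''$ is a fixed poset. Then $g=\tau_B$, so $g(0)=B/2$, and $g(A)=0$ because $A\ge B$. Finally $\delta(X'')<1$, since $X''$ takes both of the values $0$ and $1$. So the right side is again eventually negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $U_P$ is not unimodal, there are $k_1<k_2$ with $D(k_1)<0<D(k_2)$. Proposition~\ref{prop:outside} gives $k_1\ge\mu-o(s)$. Duality replaces $\mu$ by $2n-\mu$ and changes $s$ by a bounded factor, so it also gives $k_2\le\mu+o(s)$. But $\nabla D(k)>0$ for some $k_1<k\le k_2$. This contradicts Proposition~\ref{prop:inside}.
\end{proof}

\subsection{The drift of the mode}
We repeat the six-step pattern whose band graph was found to be non-palindromic in \cite{kl}.

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
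Let $L$ and $R$ be the $3\times3$ lower and upper triangular matrices whose entries on the triangle are all $1$, as in \cite{mosz}. Put $Q=\mathrm{diag}(q^{-1},1,q)$. The matrices $\mathsf A=QL$ and $\mathsf B=QR$ are the transfer matrices for an up step and a down step; compare \cite{bosz}.

Let $\mathsf M=\mathsf A^2\mathsf B^2\mathsf A\mathsf B$. Let $P$ be the fence with $n=6r+1$ elements which repeats the steps down, up, down, down, up, up. Then
\[ q^{-n}U_P(q)=\mathbf 1^\top\mathsf M^r\,Q\,\mathbf 1. \]
For $q>0$ the matrix $\mathsf M$ is positive. If $\lambda(q)$ is its Perron eigenvalue, then
\[ \EE X=n+r\,\lambda'(1)/\lambda(1)+O(1). \]
By Proposition~\ref{prop:llt}(b), every largest coefficient occurs in degree $\EE X+o(\sqrt n)$. So it remains to show that $\lambda'(1)\neq0$.

Write the characteristic polynomial of $\mathsf M$ as $z^3-m_1(q)z^2+m_2(q)z-1$, with $m_1,m_2\in\mathbb Z[q^{\pm1}]$. Reversing the basis and replacing $q$ by $q^{-1}$ exchanges $\mathsf A$ and $\mathsf B$. A traceless $3\times3$ matrix $Y$ satisfies $\tr Y^3=3\det Y$. Applying this to $Y=\mathsf A\mathsf B-\mathsf B\mathsf A$ gives
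\begin{align*}
m_1(q)-m_1(q^{-1})&=\tr(\mathsf A^2\mathsf B^2\mathsf A\mathsf B-\mathsf B^2\mathsf A^2\mathsf B\mathsf A)\\
&=\det(\mathsf A\mathsf B-\mathsf B\mathsf A)=-(q-q^{-1})(q-1+q^{-1}).
\end{align*}
Thus $m_1'(1)=-1$. If $\lambda'(1)=0$, then differentiating the characteristic equation gives $\lambda(1)=-m_2'(1)\in\mathbb Z$. But an integer root of the characteristic polynomial at $q=1$ must be $\pm1$, whereas $\lambda(1)>1$.
\end{proof}

\section{Future Directions and Open Questions}

Theorem~\ref{thm:main} leaves finitely many snake graphs, and we know of no exception among them. Our argument by subsequences does not say how many must be checked.

\begin{question}
Can one obtain a value of $n_0$ small enough to complete the case $m=2$ by computation?
\end{question}

By Theorem~\ref{thm:drift}, the lattice of double dimer covers cannot in general be partitioned into chains which all meet the middle rank. They might still all meet a largest rank.

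\begin{question}
Does the lattice of double dimer covers of a snake graph have the Sperner property?
\end{question}

Finally, the same transfer matrices give the higher continued fractions of \cite{mosz} at $q=1$ and Selmer's algorithm at $q=-1$. In the first case the limits fill a curve, while in the second the convergents are dense in a triangle. Theorem~\ref{thm:selmer} thus places a genuinely two-dimensional algorithm inside the framework which was proposed in \cite{mosz} for Hermite's problem. It does not decide which cubic vectors have periodic expansions.

\begin{question}
For $m\ge3$, do the $m$-dimer transfer matrices at suitable roots of unity define real or complex continued fraction algorithms?
\end{question}

\end{document}
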